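\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}\newcommand{\G}{\mathcal{G}}
\newcommand{\lb}{\lambda}\newcommand{\om}{\omega}\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Holomorphic Sections and the Range of Solvability of the Curvature Equation on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the equation $\Delta u+|\phi|_0^2e^{2u}=\lb$ on the round sphere, where $\phi$ is a holomorphic
1-form with values in a line bundle of degree $k$ and $0<\lb\leq4\pi k$. Given the multiplicities of the zeros
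of $\phi$, we determine the values of $\lb$ for which there is a solution for every position of the zeros.
If there are at least fifteen distinct zeros, we also determine those for which there is a solution for
some position. The two answers can differ: the classical obstruction for two antipodal zeros may
disappear when the zeros are moved.
\end{abstract}

\section{Introduction}

Let $g_0$ be the round metric of area one on $S^2$. A function $K$ is the gaussian curvature of the
metric $e^{2u}g_0$ exactly when $\Delta u+Ke^{2u}-4\pi=0$ \cite{KW}. In \cite{Go} Gon\c calves took for $K$
the squared norm of a holomorphic 1-form $\phi\neq0$ with values in a line bundle $L$ of degree $k$.
He placed this problem in the family
\begin{equation}\label{main}
\Delta u+|\phi|_0^2e^{2u}-\lb=0,\qquad\lb>0,
\end{equation}
which comes from the theory of holomorphic triples and extensions \cite{BrGp}. Theorems 4.7--4.10 of
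\cite{Go} solve \eqref{main} for all $\phi$ if $\lb<4\pi$, and for three families of sections with
symmetric zeros if $\lb=4\pi$.

Equation \eqref{main} is also a mean field equation with singular sources at the zeros of $\phi$, and more
is known from that side. Let $\alpha_1\geq\dots\geq\alpha_m$ be the multiplicities of the zeros. They add
up to $n=k-2$, and we write $a=\alpha_1$, $b=n-a$. Mancini \cite{Ma} proved existence for
$\lb=4\pi j$, $j=1,\dots,\alpha_m$, whenever $m\geq2$. Chen and Lin \cite{CL} computed the Leray--Schauder
degree for $\lb\notin4\pi\Z$, and Kuo and Lin \cite{KL} obtained sharp estimates for blow-up at the remaining
values. The degree says nothing when $4\pi(b+1)\leq\lb\leq4\pi(a+1)$. If $a>b$, a Pohozaev identity
excludes solutions in this interval for one zero or two antipodal zeros \cite{BM}. We know of no
result for other positions, except next to the midpoint $2\pi k$ (\cite{Go}, Lemma 2.9). For sources of
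non-integer strength, some solutions in a range of zero degree were found in \cite{DE}.

Our results concern the range $0<\lb\leq4\pi k$, which contains that interval. Let $p\in\{0,1\}$ be the
parity of $n$ and set
\begin{equation}\label{td}
t=k-\frac{\lb}{2\pi},\qquad d=\max\{a-b,\,p\}.
\end{equation}
The interval above is $|t|\leq a-b$. We prove that \eqref{main} is solvable for \emph{every} $\phi$ with
the given multiplicities if and only if
\[
d=0\quad\text{or}\quad|t|>d .
\]
For $\lb\notin4\pi\Z$ the sufficiency is a consequence of \cite{CL}. It is natural to expect that the same
condition decides the problem for each single $\phi$. This is true if $a-b\leq1$, but we show that it is false
whenever $a-b\geq3$ and $b\geq2$. Indeed, if $m\geq15$, we prove that \eqref{main} is solvable for
\emph{some} $\phi$ with the given multiplicities if and only if
\[
d=0\quad\text{or}\quad|t|>p .
\]
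For arbitrary multiplicities with $b\geq2$, including the case of just two zeros, we prove this for all $|t|>13$,
however long the interval may be. The cases left open are listed in Remark \ref{open}.

The new solutions appear when some of the zeros approach the largest one. They have bubbles, but the
mass need not concentrate. This phenomenon was discovered by Lin and Tarantello and studied in
\cite{LLTY,Ta}, and solutions of this kind were first constructed in \cite{LLY}. In our construction the number of
bubbles may be arbitrarily larger than the multiplicity of the approaching zeros, and no non-degeneracy
is asked of the limit problem.

The paper is arranged as follows. Section 2 fixes notation and recalls the rank 2 bundle of a solution and the
degree formula. In section 3 we use that bundle to describe limits of solutions. Section 4 contains the
construction just mentioned, Lemma \ref{graft}, and the main results, which are Lemma \ref{nonexist} and
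Theorems \ref{every} through \ref{near}.

\section{Basics on the Metric Equation}

\subsection{Sections and Measures}

In a stereographic coordinate $z$ the area form is $\om=\pi^{-1}(1+|z|^2)^{-2}d^2z$. We regard $\phi$ as a
\emph{section of degree $n$}, that is, a polynomial of degree at most $n$ whose missing zeros lie at $\infty$.
Up to an irrelevant constant, $|\phi|_0^2=|\phi|^2(1+|z|^2)^{-n}$. We call
$\alpha=(\alpha_1,\dots,\alpha_m)$ the \emph{type} of $\phi$, and write $d(\phi)$ for the number $d$ in
\eqref{td}. We say that $\phi$ is \emph{solvable at $t$} if \eqref{main} has a solution for
$\lb=2\pi(k-t)$. Throughout, $r=\lb/4\pi=(k-t)/2$.

For a measure $\mu$ let $|\mu|=\mu(S^2)$ and
\[
\G\mu(z)=\int\Big(2\ln\frac{(1+|z|^2)(1+|y|^2)}{|z-y|^2}-2\Big)d\mu(y).
\]
This is the solution with zero mean of $-\Delta v\,\om=8\pi(\mu-|\mu|\om)$. The unit mass at $x$ is written
$[x]$. With $\mu=\frac1{4\pi}|\phi|_0^2e^{2u}\om$, equation \eqref{main} is equivalent to
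\begin{equation}\label{meas}
\mu=h|\phi|_0^2e^{v}\om,\qquad v=\G\mu,\qquad|\mu|=r,
\end{equation}
for a function $v\in C^0(S^2)$ and a constant $h>0$. The identities of Pohozaev and Kazdan--Warner
take the following form.

\begin{lem}
Let $\mu$ solve \eqref{meas}, and let $X$ be a rational function such that $X\phi$ is a polynomial and
$X=O(|z|)$ at infinity. Then
\begin{equation}\label{ward}
\int\Big(X'+X\frac{\phi'}{\phi}-\frac{t\bar zX}{1+|z|^2}\Big)d\mu=\iint\frac{X(z)-X(y)}{z-y}\,d\mu(z)d\mu(y).
\end{equation}
\end{lem}
\begin{proof}
Write $\mu=f\,d^2z$. Then $f=O(|z|^{-4})$ and
\[
\partial_z\ln f=\frac{\phi'}\phi-\frac{t\bar z}{1+|z|^2}-2\int\frac{d\mu(y)}{z-y}.
\]
Insert this in $\int\partial_z(Xf)\,d^2z=0$ and symmetrize the double integral.
\end{proof}

\subsection{The Extension of a Solution}

We recall, in our normalization, the extension used in \cite{Go}. For a hermitian bundle $E$ of rank 2 let
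$V$ be the bundle of its trace-free hermitian endomorphisms, with
$\langle\xi,\xi'\rangle=\frac12\operatorname{tr}\xi\xi'$. Unit sections $\xi$ of $V$ correspond to line subbundles
$L_\xi=\ker(\xi-1)$.

\begin{lem}\label{bundle}
A solution $u$ of \eqref{main} determines a hermitian holomorphic bundle $E$ of rank 2 and degree $k$, with
Chern connection $D$, and a holomorphic section $s$ with $|s|^2=e^{-u}$. If $\sigma$ is the unit section of
$V$ with $L_\sigma=\C s$, then
\begin{equation}\label{gauge}
\frac i{2\pi}F_D=\frac{k-t\sigma}2\,\om,\qquad|D\sigma|^2\om=8\pi\mu,\qquad D^\ast D\sigma=|D\sigma|^2\sigma.
\end{equation}
\end{lem}
\begin{proof}
Let $L_1$ be the trivial bundle with metric $e^{-u}$. Let $L_2$ be $L$ with its metric of constant curvature
multiplied by $e^u$. By \eqref{main} their Chern forms are $r\om-\mu$ and $(k-r)\om+\mu$. Let $\Phi$ be a
constant multiple of $\phi$, seen as a form with values in $Hom(L_1,L_2)$, such that
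$\frac i{2\pi}\Phi\wedge\Phi^\ast=\mu$. On $E=L_1\oplus L_2$ take $s=(1,0)$ and
\[
D=\begin{pmatrix}D_1&-\Phi^\ast\\ \Phi&D_2\end{pmatrix},\qquad\text{so that}\qquad
D\sigma=2\begin{pmatrix}0&\Phi^\ast\\ \Phi&0\end{pmatrix}.
\]
The form $\Phi$ is closed and coclosed because it is holomorphic. Hence $F_D$ and $D^\ast D\sigma$ are
diagonal, and \eqref{gauge} follows.
\end{proof}

For any unit section $\xi$ the Chern--Weil formula now reads
\begin{equation}\label{cw}
\deg L_\xi=\frac k2-\frac t2\int\langle\sigma,\xi\rangle\,\om+\mathcal R,\qquad
|\mathcal R|\leq\frac1{8\pi}\|D\xi\|_2^2,
\end{equation}
and $\mathcal R=-\frac1{8\pi}\|D\xi\|_2^2$ if $L_\xi$ is holomorphic.

\subsection{The Degree}

Eliminating $h$ turns \eqref{meas} into a fixed point problem for $v$. We use the following case of the formula
of Chen and Lin.

\begin{thm}[\cite{CL}]\label{chenlin}
Let $j<r<j+1$, where $j\geq0$ is an integer. The solutions $v$ form a bounded set, and their Leray--Schauder
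degree is the coefficient $c_j$ of $x^j$ in $(1-x)\prod_i(1+x+\dots+x^{\alpha_i})$.
\end{thm}

\begin{lem}\label{positive}
We have $c_j=-c_{n+1-j}>0$ for $0\leq j\leq(n-d)/2$. Hence the degree is not zero if $r\notin\Z$ and
$d<|t|<k$.
\end{lem}
\begin{proof}
The equality is the symmetry of the polynomial. For $j\leq n/2$, a count of weights shows that $c_j$ is the
dimension of the $SL_2$-invariants in $S^{n-2j}\C^2\otimes\bigotimes_iS^{\alpha_i}\C^2$. The numbers
$n-2j,\alpha_1,\dots,\alpha_m$ add up to $2(n-j)$, and none exceeds $n-j$ because $j\leq b$. They are therefore the
degrees of a multigraph without loops: list the half-edges vertex by vertex, and join those which are $n-j$
places apart. The product of the determinants $\det(x_\beta,x_\gamma)$ over the edges $\beta\gamma$ is a non-zero
invariant.
\end{proof}

\section{The Limits of Solutions over $S^2$}

In this section $\mu_j$ solves \eqref{meas} for a section $\phi_j$ of degree $n$ and a parameter $t_j$, where
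$\phi_j\to\phi\neq0$ and $t_j\to t\leq k$. We pass to subsequences freely. Let $D_j,s_j,\sigma_j$ be given by
Lemma \ref{bundle}, with $s_j$ rescaled so that $\|s_j\|_2=1$. Then, for some $\epsilon_j>0$,
\begin{equation}\label{muj}
\mu_j=\epsilon_j^2|\phi_j|_0^2|s_j|^{-4}\om=\Big(r_j+\frac1{4\pi}\Delta\ln|s_j|^2\Big)\om.
\end{equation}

The curvatures in \eqref{gauge} are uniformly bounded, even if the solutions blow up. By Uhlenbeck's theorem
\cite{Uh}, after gauge transformations $D_j$ converges weakly in $W^{1,4}$, hence uniformly, to a connection $D$.
Since $D_j''s_j=0$, the $s_j$ are bounded in $W^{2,4}$ and converge in $C^1$ to a section $s\neq0$ with $D''s=0$.
The operator $D''$ has local holomorphic frames of class $W^{2,4}$. So the zeros of $s$ are those of a section $Q$
of some degree $\ell\geq0$, and $|s|/|Q|_0$ is a positive function in $W^{2,4}$. The masses $|\mu_j|$ are bounded,
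hence so are the $\epsilon_j$, and we assume $\epsilon_j\to\epsilon$.

The first lemma recovers the known quantization of the mass \cite{BT,LLTY,Ta}.

\begin{lem}\label{limit}
(i) If $\epsilon=0$ then $\ell=r$. If $\epsilon>0$ then $Q^2$ divides $\phi$, and the section $\phi/Q^2$ of degree
$n-2\ell$ is solvable at $t$.\\
(ii) If $\ord_x\phi_j=\ord_x\phi$ for large $j$, then $\ord_xQ$ is $0$ or $1+\ord_x\phi$.
\end{lem}
\begin{proof}
(i) The functions $\ln|s_j|^2$ have Laplacians bounded below, so they converge to $\ln|s|^2$ in $L^1$. Put
$u'=-\ln(|s|^2/|Q|_0^2)$. By \eqref{muj}, $\mu_j$ converges to the sum of the divisor of $Q$ and of the measure
$\mu'$ with density
\[
r-\ell-\frac1{4\pi}\Delta u'=\epsilon^2|\phi/Q^2|_0^2\,e^{2u'}.
\]
The left side is in $L^4$ and has integral $r-\ell$. Both assertions follow, and the density is bounded.

(ii) Let $x$ be the point $z=0$, $\beta=\ord_x\phi$ and $\gamma=\ord_xQ$. The function
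$w_j=-2\ln|s_j|^2-2r_j\ln(1+|z|^2)$ solves the euclidean equation $-\Delta w_j=|z|^{2\beta}K_je^{w_j}$. Its right
side is the density of $8\pi\mu_j$, and $\nabla\ln K_j$ is bounded near $0$. Multiply by $z\cdot\nabla w_j$ and
integrate over a small disc. Let $j\to\infty$ and then shrink the disc. Since $w_j$ converges in $C^1$ away from $0$ to
$-4\gamma\ln|z|$ plus a $C^1$ function, the result is $16\pi\gamma^2=16\pi(1+\beta)\gamma$.
\end{proof}

The next lemma takes the place of the sharp estimates of \cite{KL}. We need it when the zeros of $\phi_j$ are
allowed to collide.

\begin{lem}\label{oneside}
Assume $t\neq0$ and $|t_j|\leq|t|$. Then $\ord_x\phi\geq2\ord_xQ-1$ at every point $x$. In particular $Q(x)\neq0$
if $\ord_x\phi_j=\ord_x\phi$ for large $j$.
\end{lem}
\begin{proof}
By Lemma \ref{limit} it is enough to prove the first assertion for $\epsilon=0$. Let $Z$ be the zero set of $Q$,
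and let $L_\sigma$ be the line subbundle of degree $\ell=r$ generated by $s$. Locally uniformly off $Z$ we have
$\sigma_j\to\sigma$ and $|D_j\sigma_j|=O(\epsilon_j)$. So $D\sigma=0$, and the first equation in \eqref{gauge}
holds in the limit. A parallel section of $V$ commutes with $F_D$. As $t\neq0$, it is a multiple of $\sigma$.

Let $\gamma_j^2$ be the lowest eigenvalue of $D_j^\ast D_j$ on $V$, and $\Xi_j$ an eigensection with
$\|\Xi_j\|_2=1$. Testing with $\sigma$ shows that $\gamma_j\to0$. The 1-form $D_j\Xi_j$ has codifferential
$\gamma_j^2\Xi_j$ and differential $[F_{D_j},\Xi_j]=O(|\sigma_j-\Xi_j|)$. The Weitzenb\"ock formula and the
inequalities of Kato and Sobolev give
\begin{equation}\label{L4}
\|D_j\Xi_j\|_4\leq C(\gamma_j+\|\sigma_j-\Xi_j\|_2).
\end{equation}
Thus $\Xi_j$ converges uniformly to a parallel section, which we may take to be $\sigma$. The line bundle of
$\xi_j=\Xi_j/|\Xi_j|$ then has degree $r=(k-t)/2$. Let $I_j=\int\langle\sigma_j,\xi_j\rangle\om$, which tends to 1.
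By \eqref{cw} and the hypothesis,
\[
\tfrac12|t|\,\|\sigma_j-\xi_j\|_2^2=|t|(1-I_j)\leq|t-t_jI_j|\leq C\gamma_j^2 .
\]
Also $\|\,|\Xi_j|-1\|_2\leq C\gamma_j$, by the inequalities of Kato and Poincar\'e. With \eqref{L4} we get
\begin{equation}\label{close}
\|\sigma_j-\Xi_j\|_2+\|D_j\Xi_j\|_4\leq C\gamma_j.
\end{equation}
In particular $\gamma_j>0$, since $\sigma_j$ is not parallel.

We claim that $\gamma_j\leq C\epsilon_j$. Suppose instead that $\epsilon_j/\gamma_j\to0$, and let
$f_j=|\sigma_j-\Xi_j|/\gamma_j$. By \eqref{close}, on any compact set disjoint from $Z$ the upper limit of
$\|f_j\|_2+\|df_j\|_4$ is at most a constant independent of the set. So $f_j$ converges locally uniformly off $Z$ to
a function $f\in W^{1,4}(S^2)$, which is bounded. For a cut-off function $\chi$ vanishing near $Z$, the sections
$\Theta_j=\Xi_j+\chi(\sigma_j-\Xi_j)$ satisfy $\|\Theta_j\|_2\to1$ and
\[
\limsup\gamma_j^{-1}\|D_j\Theta_j\|_2\leq C\|1-\chi\|_4+\|f\|_\infty\|d\chi\|_2 .
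\]
A logarithmic cut-off makes the right side less than 1. This contradicts the definition of $\gamma_j$ and proves the
claim.

Finally let $\chi$ be any Lipschitz function vanishing near $Z$. Pairing the last equation in \eqref{gauge} with
$\chi^2(\sigma_j-\Xi_j)$ gives
\[
\int\chi^2|D_j\sigma_j|^2\langle\sigma_j,\Xi_j\rangle\,\om=
\int\big\langle\chi D_j\sigma_j,\ \chi D_j\Xi_j-2\,d\chi\otimes(\sigma_j-\Xi_j)\big\rangle\,\om .
\]
For large $j$ we have $\langle\sigma_j,\Xi_j\rangle\geq\frac12$ on the support of $\chi$. By \eqref{close} and the claim,
$\|\chi D_j\sigma_j\|_2\leq C\epsilon_j\|\chi\|_{\rm Lip}$. In the limit this says
$\int\chi^2|\phi|_0^2|s|^{-4}\om\leq C\|\chi\|_{\rm Lip}^2$. Let $\chi$ increase to the distance from $Z$. Then
${\rm dist}(\cdot,Z)\,|\phi/Q^2|_0$ is in $L^2$, so $\phi/Q^2$ has at most simple poles.
\end{proof}

\begin{cor}\label{compact}
Fix $\phi$ and $0\neq t\leq k$. Any sequence of solutions $(v_j,h_j)$ of \eqref{meas} with $t_j\to t$ and
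$|t_j|\leq|t|$ has a subsequence converging in $C^0(S^2)\times\R$. If $-k\leq t<k$ and $|t|>d(\phi)$, the solutions at
$t$ form a compact set of non-zero degree.
\end{cor}
\begin{proof}
By Lemma \ref{oneside} the section $s$ has no zeros. So $v_j$, which is $-2\ln|s_j|^2$ minus its mean, converges
uniformly, and then $h_j$ converges. It follows that the solutions are bounded for all parameters in a short closed
interval going from $t$ towards $0$. The degree is constant on this interval, and Lemma \ref{positive} applies.
\end{proof}

\section{The Solvable Sections on $S^2$}

We first construct solutions in the range where the degree vanishes, and then collect the results.

\subsection{Equilibrium Positions of the Bubbles}

Fix $t\neq0$ and integers $\ell>\beta\geq2$ and $a_0\geq-1$. For small $\delta>0$ set
\[
a=a_0+2\ell-\beta,\qquad N=\beta+1,\qquad\rho=\delta^{2/(N-2)},
\]
so that $\rho^N=\delta^2\rho^2$. For $\zeta\in\C^\ell$ and a real function $P$ consider
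\begin{gather*}
W=\sum_i\big(a\ln\zeta_i+\beta\ln(\zeta_i-1)\big)-2\sum_{i<j}\ln(\zeta_i-\zeta_j),\\
\Psi=2\re W+\sum_iP(\zeta_i).
\end{gather*}
We look for critical points of $\Psi$ in which $N$ points form a small polygon around $1$, as in the non-simple
blow-up of \cite{KL}. The remaining points will be close to an electrostatic equilibrium of Stieltjes type. So we write
\[
\zeta_j=1+x\exp\big(\sqrt{-1}\,(2\pi j/N+\vartheta_j)\big)\quad(j\leq N),\qquad\sum\vartheta_j=0,\qquad x=\rho\eta,
\]
with complex $\eta,\vartheta_j$, and $w=(\vartheta,\zeta_{N+1},\dots,\zeta_\ell)\in\C^{\ell-1}$.

Along a sequence $\delta\to0$, we call the functions $P=P_\delta$ \emph{admissible} on a disc $|\zeta|<R$ if, up to
constants, $P_\delta=P'_\delta+\delta^2S_\delta$, where $P'_\delta$ is harmonic, $P_\delta'\to0$ and
$S_\delta\to-t|\zeta|^2$. Convergence is locally uniform with all derivatives.

\begin{lem}\label{config}
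There are $R,c>0$ and a closed ball $B$ in the space of $(\eta,w)$ with the following properties for small $\delta$.\\
(i) On $B$ the points $0,1,\zeta_1,\dots,\zeta_\ell$ lie in $|\zeta|<R/2$. The distances among
$1,\zeta_1,\dots,\zeta_N$ lie between $c\rho$ and $\rho/c$, and all other distances exceed $c$.\\
(ii) If $P$ is admissible on $|\zeta|<R$, then $\Psi$ has exactly one critical point in $B$, which is non-degenerate. Moreover,
points of $B$ at which $\nabla_\zeta\Psi=o(\rho^{N-1})$ converge to the centre of $B$.
\end{lem}
\begin{proof}
The coefficient of $\ln x$ in $W$ is $N\beta-N(N-1)=0$, so $W$ is holomorphic in $(x,w)$ across $x=0$. Put
$y_j=1/\zeta_j$ for $j>N$. At $x=0$, up to a constant,
\begin{align*}
-W={}&2\sum_{i<j\leq N}\ln\sin\Big(\frac{\pi(j-i)}N+\frac{\vartheta_j-\vartheta_i}2\Big)\\
&+\sum_{j>N}\big((a_0+2)\ln y_j+(\beta+2)\ln(1-y_j)\big)+2\sum_{N<i<j}\ln(y_j-y_i).
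\end{align*}
For real $\vartheta$ with zero sum, the first line has a non-degenerate maximum at $\vartheta=0$. On the simplex
$0<y_{N+1}<\dots<y_\ell<1$ the second line has negative definite Hessian and tends to $-\infty$ at the boundary.
Hence $W(0,\cdot)$ has a non-degenerate critical point $w_\ast$.

By the implicit function theorem, $\partial_wW=0$ defines a holomorphic curve $\zeta(x)$. A cyclic relabelling of
$\zeta_1,\dots,\zeta_N$ multiplies $x$ by a primitive $N$-th root of unity and fixes $w_\ast$. So along the curve
$W=\text{const}+c_\ast x^N+O(x^{2N})$, and the $\zeta_j$ with $j>N$ are functions of $x^N$.

We claim that $c_\ast\neq0$. On the curve $\partial W/\partial\zeta_i=0$ for $i>N$, while the numbers
$(\zeta_i-1)\partial W/\partial\zeta_i$, $i\leq N$, are all equal and add up to $x\,dW/dx$. The residue at $\zeta_i$ of
\[
f_x(z)=z^a(z-1)^\beta\prod_j(z-\zeta_j)^{-2}
\]
is $\zeta_i^a(\zeta_i-1)^\beta\prod_{j\neq i}(\zeta_i-\zeta_j)^{-2}\,\partial W/\partial\zeta_i$. It vanishes for $i>N$, and
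is $O(x^{1-N}dW/dx)$ for $i\leq N$. If $c_\ast=0$, all the residues tend to zero with $x$. The limit
$f_0=z^a(z-1)^{-N-1}\prod_{j>N}(z-\zeta_j)^{-2}$ then has a rational primitive $F$ with $F(0)=0$. At infinity
$f_0\sim z^{a_0}$, so $a_0\neq-1$ and $F$ has degree $\ell+a_0+1$. But $F$ vanishes at $0$ to order
$a+1>\ell+a_0+1$. This proves the claim.

Now let $P$ be admissible. Near $(0,w_\ast)$ solve $\nabla_w\Psi=0$ for $w=w_\delta(x)$, and set
$\Psi_\delta(x)=\Psi(x,w_\delta(x))$. Without the term $\delta^2S_\delta$ this would be the real part of a holomorphic
function of $x^N$. Taylor's formula in the coefficient of $S_\delta$ therefore gives
\[
\Psi_\delta(x)=2\re W_\delta(x^N)+\delta^2T_\delta(x).
\]
Here the $W_\delta$ are holomorphic and converge up to constants, $W_\delta'(0)\to c_\ast$, and
$T_\delta\to-t\sum_i|\zeta_i(x)|^2$ smoothly. The function $T_\delta$ is invariant under a rotation of order $N\geq3$,
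so its 2-jet at $0$ is radial. Consequently
\[
\rho^{-N}\big(\Psi_\delta(\rho\eta)-\Psi_\delta(0)\big)\longrightarrow2\re(c_\ast\eta^N)-Nt|\eta|^2
\quad\text{in }C^2_{\rm loc}.
\]
The limit has a critical point $\eta_\ast\neq0$, given by $c_\ast\eta^{N-1}=t\bar\eta$. It is non-degenerate, because
the derivatives $\partial_\eta^2$ and $\partial_\eta\partial_{\bar\eta}$ have there the different moduli $N(N-1)|t|$ and $N|t|$.

Let $B$ be a small ball centred at $(\eta_\ast,w_\ast)$. Part (i) and the first assertion of (ii) follow. If
$\nabla_\zeta\Psi=o(\rho^{N-1})$, the same holds for $\nabla_{(x,w)}\Psi$. It then holds for $w-w_\delta(x)$, and so for
$\nabla\Psi_\delta(x)$. Hence $\eta\to\eta_\ast$ and $w\to w_\ast$.
\end{proof}

\subsection{Adding Bubbles to a Solution}

\begin{lem}\label{graft}
Let $\psi$ be a section of degree $k_0-2$ with a zero of order $a_0\geq12$ at $z=0$. Let $d(\psi)<|t|\leq k_0$, and let
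$\ell>\beta\geq2$ be integers. If $\delta>0$ is small enough and $|q_i-\delta|\leq\delta^{10}$, then the section
\[
\phi=z^{2\ell-\beta}(z-q_1)\cdots(z-q_\beta)\,\psi
\]
of degree $k_0-2+2\ell$ is solvable at $t$.
\end{lem}

Before the proof we construct a single bubble. Let $\DD$ be the closed unit disc and $\theta=9/10$. Fix a smooth
function $0\leq\chi\leq1$, supported in $\DD$ and equal to 1 for $|y|\leq\frac12$. For a measure in the plane write
$U\nu(y)=-4\int\ln|y-y'|\,d\nu(y')$.

\begin{lem}\label{bubble}
Given $C_0$, consider the functions $g\in C^{1,\theta}(\DD)$ with $\|g-g(0)\|_{C^{1,\theta}}\leq C_0$ for which
$\kappa=e^{g(0)/2}$ is small enough. There are a measure $\nu$ and an affine function $A$ such that
\[
\nu=\pi^{-1}\chi\,e^{g+A+U\nu}\,d^2y\leq C\kappa^2(\kappa^2+|y|^2)^{-2}d^2y,
\]
\[
|\nu|=1+O(\kappa),\qquad|A(0)|+|\nabla A+\nabla g(0)|=O(\kappa^\theta).
\]
The function $A$ and the density of $\nu$ depend continuously on $g$ in the uniform norm.
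\end{lem}
\begin{proof}
Let $\nu_\ast=\pi^{-1}(1+|x|^2)^{-2}d^2x$, so that $\nu_\ast=\pi^{-1}e^{U\nu_\ast}d^2x$. Let $Y$ be the space of continuous
functions on $\R^2$ with finite norm $\sup|f(x)|(1+|x|)^{-1-\theta}$, and let $Tf=U(f\nu_\ast)$. We have
$|Tf|\leq C\|f\|\ln(2+|x|)$. The operator $T$ is compact on $Y$ and symmetric with respect to $\nu_\ast$.

If $Tf=f$, then $f$ solves $\Delta f+8(1+|x|^2)^{-2}f=0$ and grows at most logarithmically. By separation of variables it
is a combination of $Z_0=(1-|x|^2)/(1+|x|^2)$ and $Z_i=x_i/(1+|x|^2)$, $i=1,2$. The behaviour at infinity shows that
$TZ_0=Z_0+1$ and $TZ_i=Z_i$. So the kernel of $1-T$ is spanned by $Z_1,Z_2$, and its range is their
$\nu_\ast$-orthogonal complement $Y'$. The linear functions form a complement to $Y'$. Hence
$(f,c)\mapsto f-\Lambda$, where $\Lambda=Tf+c\cdot x$, is an isomorphism $Y'\times\R^2\to Y$.

Let $\tilde g(y)=g(y)-g(0)-\nabla g(0)\cdot y$. We solve
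\begin{equation}\label{inner}
f-\Lambda=\chi(\kappa x)e^{\tilde g(\kappa x)+\Lambda}-1-\Lambda .
\end{equation}
At $(f,c)=0$ the right side has norm $O(\kappa^{1+\theta})$. In general $|\Lambda|\leq C\|(f,c)\|(1+|x|)$. On the ball
$\|(f,c)\|\leq\kappa$ this gives
\[
|\chi(\kappa x)e^{\tilde g(\kappa x)+\Lambda}-1|\leq C\min\{1,\kappa^\theta(1+|x|)^\theta\},
\]
so the right side of \eqref{inner} has Lipschitz constant $O(\kappa^\theta)$ there. The contraction principle yields a
solution of norm $O(\kappa^{1+\theta})$, continuous in $g$, with $0\leq1+f\leq C$. Let $\nu$ be the image of
$(1+f)\nu_\ast$ under $y=\kappa x$. It has the required properties, with
$A(y)=4(|\nu|-1)\ln\kappa+(c/\kappa-\nabla g(0))\cdot y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{graft}]
If $t<k_0$ put $r_0=(k_0-t)/2$. If $t=k_0$ let $r_0$ be any number in $(0,\delta]$. We solve \eqref{meas} for $\phi$ with
$r=\ell+r_0$, for all $\delta$ below a bound independent of this choice. In the second case the lemma then follows from
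Corollary \ref{compact}, by letting $r_0\to0$ with $\phi$ fixed.

Let $K_0=e^{-2\ell}|\psi|_0^2$ and $\hat\mu=hK_0e^v\om$. The limit problem will be
\begin{equation}\label{model}
v=\G\hat\mu,\qquad|\hat\mu|=r_0 .
\end{equation}
By Corollary \ref{compact} its solutions satisfy $\|v\|_\infty,h<R_0-1$ for a constant $R_0>1$. They have non-zero
degree, since the second equation is increasing in $h$ and merely eliminates it.

Our unknowns are $v\in C^0(S^2)$, $h$, $(\eta,w)$ and functions $e_1,\dots,e_\ell\in C^{1,\theta}(\DD)$, in the set
\begin{equation}\label{domain}
\|v\|_\infty\leq R_0,\qquad h_0\leq h\leq R_0,\qquad(\eta,w)\in B,\qquad\|e_i\|\leq1 .
\end{equation}
Here $B$ comes from Lemma \ref{config}, and $h_0>0$ is chosen later. All estimates are uniform on this set and
independent of $h_0$ and of the choice of $r_0$. Put $\kappa=\delta^{a_0+1}\rho^{-N}$. Since $\delta^6\leq\rho^N$ and
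$a_0\geq12$, we have
\begin{equation}\label{small}
\kappa\leq\rho^{7N/6},\qquad\kappa^\theta=o(\rho^N),\qquad\delta^9\rho^{-1}=o(\rho^N).
\end{equation}

\emph{The bubbles.} Let $z_i=\delta\zeta_i$ and $\ve=c_1\delta\rho$. The constant $c_1$ is so small that the discs
$|z-z_i|\leq4\ve$ are disjoint and contain no zero of $\phi$. Near $z_i$ we use the coordinate $y=(z-z_i)/\ve$ and write
$\chi_i(z)=\chi(y)$. Let
\[
K=|\phi|_0^2\exp\sum_j\G[z_j].
\]
Outside the discs $|z-z_i|<\ve/2$, Lemma \ref{config}(i) gives
\begin{equation}\label{K}
\begin{aligned}
K&\leq C\delta^{2a_0}\rho^{-2N-2}\leq C\kappa^2\ve^{-2}=O(\delta^8)&&\text{for }|z|\leq R\delta,\\
K&=K_0+O(\delta)&&\text{for }|z|\geq R\delta .
\end{aligned}
\end{equation}
On the $i$-th disc define
\[
g_i^0(y)=v(0)+\ln\big(h\ve^2|y|^4K(z)(1+|z|^2)^{2r_0-2}\big),\qquad g_i=g_i^0+e_i .
\]
The functions $g_i^0-g_i^0(0)$ are bounded in $C^2(\DD)$, and $e^{g_i(0)/2}\leq C\kappa\sqrt h$ by \eqref{K}.
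Differentiating, and replacing each $q_j$ by $\delta$, we find
\begin{equation}\label{grad}
\nabla g_i^0(0)=c_1\rho\,\nabla_{\zeta_i}\Psi+O(\delta^9\rho^{-1}),
\end{equation}
where $\Psi$ is formed with the admissible function
\[
P(\zeta)=\ln|\zeta^{-a_0}\psi(\delta\zeta)|^2-(k_0-2r_0)\ln(1+\delta^2|\zeta|^2).
\]

Let $\nu_i,A_i$ be given by Lemma \ref{bubble} for $g_i$, and let $\mu_i$ be the measure $\nu_i$ in the coordinate $z$.
Set $\Gamma_i=\G(\mu_i-[z_i])$. We have $|\nu_i|-1=O(\kappa)$ and $\int|y|\,d\nu_i=O(\kappa)$, and the density of $\nu_i$
is $O(\kappa^2)$ for $|y|\geq\frac14$. The formula for $\G$ then shows that $\Gamma_i=O(\kappa|\ln\delta|)$ for
$|z-z_i|\geq\ve/2$. It also shows that on the $i$-th disc the function
\[
\Gamma_i'=\sum_j\Gamma_j-U\nu_i-4\ln|y|
\]
is smooth and of size $O(\kappa|\ln\delta|)$, and that its first two derivatives in $y$ are $O(\kappa)$.

\emph{The equations.} Define
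\begin{gather*}
\mu_0=\Big(1-\sum_i\chi_i\Big)hK\exp\Big(v+\sum_j\Gamma_j\Big)\om,\qquad\mu=\mu_0+\mu_1+\dots+\mu_\ell,\\
E_i(y)=\G\mu_0(z)-\G\mu_0(0)-2r_0\ln(1+|z|^2)+\Gamma_i'-A_i(0).
\end{gather*}
By \eqref{K} the density of $\mu_0-\hat\mu$ tends to zero uniformly as $\delta\to0$. So $\G\mu_0$ is bounded in
$C^{1,\theta'}$ for every $\theta'<1$, and $E_i\to0$ in $C^{1,\theta'}(\DD)$. For $0\leq\tau\leq1$ consider the system
\begin{equation}\label{system}
\left\{\begin{aligned}
v&=\G\big(\tau\mu_0+(1-\tau)\hat\mu\big)\\
r_0&=\tau(|\mu|-\ell)+(1-\tau)|\hat\mu|\\
e_i&=\tau E_i\\
\nabla g_i(0)&=\tau\big(\nabla g_i(0)+\nabla A_i\big).
\end{aligned}\right.
\end{equation}
This is a homotopy of compact perturbations of the identity. At $\tau=1$ it says that $v=\G\mu_0$, $|\mu|=r$, $e_i=E_i$
and $\nabla A_i=0$. In that case
\[
g_i+A_i+U\nu_i=\ln\big(h\ve^2|\phi|_0^2(1+|z|^2)^{-2}\big)+\G\mu,
\]
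that is, $\mu_i=\chi_ih|\phi|_0^2e^{\G\mu}\om$. Adding $\mu_0$ we see that $\mu$ solves \eqref{meas}.

\emph{The boundary.} We show that for small $\delta$ no solution of \eqref{system} lies on the boundary of
\eqref{domain}. The second equation gives $r_0\leq C\sqrt h$, so $h=h_0$ is excluded by taking $h_0<(r_0/C)^2$. Now
consider any sequence of solutions with $\delta\to0$. By the third equation $e_i\to0$. By the first two, a subsequence of
$(v,h)$ converges to a solution of \eqref{model}, or to $(0,0)$ if $t=k_0$. So the bounds $R_0$ are not attained.

It remains to locate $(\eta,w)$. The last two equations and Lemma \ref{bubble} give
\[
\nabla g_i^0(0)+\tau\ve\,\nabla\big(\G\mu_0-2r_0\ln(1+|z|^2)\big)(z_i)=O(\kappa^\theta).
\]
By \eqref{K}, the part of $\mu_0$ in $|z|\leq R\delta$ contributes $O(\ve\delta\,\kappa^2\ve^{-2})=O(\kappa)$ to the left side.
Let $\mu_0'$ be the remaining part. The function $\G\mu_0'-2|\mu_0'|\ln(1+|z|^2)$ is harmonic in $|z|<R\delta$ with bounded
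gradient, and $|\mu_0'|-r_0\to0$. Therefore
\[
P(\zeta)+\tau\big(\G\mu_0'(\delta\zeta)-2r_0\ln(1+\delta^2|\zeta|^2)\big)
\]
is again admissible. By \eqref{grad} and \eqref{small}, the corresponding $\Psi$ has $\nabla_\zeta\Psi=o(\rho^{N-1})$ at
our point. By Lemma \ref{config}(ii), $(\eta,w)$ converges to the centre of $B$.

\emph{The degree.} At $\tau=0$ we have $e_i=0$, so $\nabla g_i(0)$ may be deformed linearly into $\nabla g_i^0(0)$. By
\eqref{grad}, \eqref{small} and Lemma \ref{config}(ii), it may be deformed further into $c_1\rho\nabla_{\zeta_i}\Psi$. The
system is then the product of \eqref{model}, of $e_i=0$, and of $\nabla_\zeta\Psi=0$ on $B$. The last factor has a single
zero, which is non-degenerate. Hence the degree is not zero, and \eqref{system} has a solution at $\tau=1$.
\end{proof}

\subsection{Applications}

We begin with the obstructions. Part (ii) below is known \cite{BM}. In part (i) the case $t=0$ is classical, and the case
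$0<t\leq1$ follows from Lemma 2.9 of \cite{Go}.

\begin{lem}\label{nonexist}
The section $\phi$ is not solvable at $t$ in each of the following cases:\\
(i) $d>0$ and $|t|\leq p$;\\
(ii) $\phi=z^b$ with a zero of order $a>b$ at $\infty$, and $|t|\leq a-b$;\\
(iii) $a>b=1$, $|t|\leq a-b$ and $r(r-1)\geq n$.
\end{lem}
\begin{proof}
Suppose there is a solution, and take the bundle $E$ of Lemma \ref{bundle}.

(i) Let $k$ be odd and $|t|\leq1$. By Grothendieck's theorem $E$ splits, so it has a holomorphic subbundle $L_\xi$ of
degree at least $(k+1)/2$. Formula \eqref{cw} forces $\xi=\pm\sigma$ and $D\xi=0$. Then $\mu=0$, which is absurd.

Let $k$ be even and $t=0$. Then $\mathbb P(E)$ is flat, hence trivial, and $s$ defines a rational map $f$ with
$f^\ast\om=\mu$. Its degree is $k/2$, and its local degree at the largest zero of $\phi$ is $a+1$. So $a\leq n/2$ and $d=0$.

(ii) The hypothesis means $b+1\leq r\leq a+1$. Identity \eqref{ward} with $X=z$ can be written
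\[
(b+1-r)\int\frac{d\mu}{1+|z|^2}=(a+1-r)\int\frac{|z|^2\,d\mu}{1+|z|^2},
\]
which is impossible.

(iii) Here $2\leq r\leq n$ and $n\geq3$. After a rotation $\phi=z-q$, and $q>0$ by (ii). Let $M=\int(z-q)^{-1}d\mu$,
$y=qM$ and $I=\int(1+|z|^2)^{-1}d\mu\in(0,r)$. Identity \eqref{ward} with $X=1$, $X=1/(z-q)$ and $X=z$ gives
\begin{gather*}
M=t\int\frac{\bar z\,d\mu}{1+|z|^2},\qquad M^2=t\int\frac{\bar z\,d\mu}{(1+|z|^2)(z-q)},\\
y=r(r-2)+t(r-I)=r(n-r)-tI .
\end{gather*}
In particular $M$ is real. From $(1+q^2)\bar z=q(1+|z|^2)-q\bar z(z-q)+\bar z-q$ we obtain
\[
y^2\leq(1+q^2)M^2=(t-1)y+t\int\frac{\bar z-q}{z-q}\,\frac{d\mu}{1+|z|^2}\leq(t-1)y+|t|I .
\]
If $t\leq0$, then $y>0$ and $y\geq|t|I$, which contradicts this inequality. If $t>0$, substituting $tI=r(n-r)-y$ turns it
into $(y+r)(y+r-n)\leq0$. Then $r(r-2)<y\leq n-r$, against the hypothesis.
\end{proof}

In the next two theorems we fix a type $\alpha$ and a number $0<\lb\leq4\pi k$, and $t,d,p$ are as in \eqref{td}.

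\begin{thm}\label{every}
Equation \eqref{main} has a solution for every $\phi$ of type $\alpha$ if and only if $d=0$ or $|t|>d$.
\end{thm}
\begin{proof}
For $|t|>d$ existence follows from Corollary \ref{compact}.

For $d=t=0$ we recall the classical argument (see \cite{Sc}). Consider pencils of sections of degree $k/2$. Those having a member
which vanishes to order at least $\alpha_i+1$ at the $i$-th zero of $\phi$ form a special Schubert variety of
codimension $\alpha_i$. By Pieri's rule and Lemma \ref{positive} these varieties have intersection number $c_{n/2}>0$. So some
pencil $\langle f_1,f_2\rangle$ lies in all of them. Its Wronskian has degree $n$ and is divisible by $\phi$, hence is a
constant multiple of $\phi$. A base point would give it one more zero, so there is none. Then
$u=-\ln(|f_1|_0^2+|f_2|_0^2)$ solves \eqref{main} after adding a constant.

Conversely, let $d>0$ and $|t|\leq d$. By Lemma \ref{nonexist}(i) we may assume $|t|>p$, so that $d=a-b$ and $t\neq0$. Take
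sections $\phi_j\to z^b$ of type $\alpha$ with the zero of order $a$ at $\infty$, and suppose they are all solvable at $t$.
By Lemma \ref{oneside} we have $Q=z^\ell$ with $2\ell-1\leq b$. As $r\geq b+1$, this excludes $\ell=r$. By Lemma
\ref{limit}(i) the section $z^{b-2\ell}$, with a zero of order $a$ at $\infty$, is solvable at $t$. This contradicts Lemma
\ref{nonexist}(ii). So no section of type $\alpha$ close enough to $z^b$ is solvable at $t$.
\end{proof}

\begin{thm}\label{some}
Assume one of the following:\\
(a) $\alpha_2,\dots,\alpha_m$ can be divided into two groups with sums at least $2$ and at least $12$, as happens whenever
$m\geq15$;\\
(b) $b\geq2$ and $|t|>13$;\\
(c) $a-b\leq1$.\\
Then \eqref{main} has a solution for some $\phi$ of type $\alpha$ if and only if $d=0$ or $|t|>p$.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{nonexist}(i). By Theorem \ref{every} it remains to find $\phi$ when $p<|t|\leq d$. Then
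$d=a-b\geq2$, so case (c) does not arise.

Assume (b). Let $a_0$ be the integer of the parity of $n$ with $a_0<|t|\leq a_0+2$. Then $a_0\geq12$. Take
$\psi=z^{a_0}$ of degree $a_0$, so that $d(\psi)=a_0$ and $k_0=a_0+2$. Put $\beta=b$ and $\ell=(n-a_0)/2$. We have $\ell>\beta$
because $a_0<a-b$. Apply Lemma \ref{graft}, with the points $q_i$ repeated according to $\alpha_2,\dots,\alpha_m$. The
resulting section has type $\alpha$.

Assume (a), and call the two sums $\beta\geq2$ and $b'\geq12$. By the previous case we may suppose $|t|\leq13$. Let $\psi$
have a zero of order $a_0=b'+p$ at $0$, and further zeros with the multiplicities of the second group. Then
$d(\psi)=p<|t|<k_0$. Put $\ell=\beta+(a-b-p)/2$. This is an integer greater than $\beta$, and $a_0+2\ell-\beta=a$. Apply Lemma
\ref{graft}, with the $q_i$ repeated according to the first group.
\end{proof}

The last theorem shows that the position of the zeros matters already in low degree, for instance for the type $(5,2)$.

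\begin{thm}\label{near}
Let $\alpha$ be a type with $b\geq2$ and $a-b\geq3$. For each integer $\ell$ with $b+2\leq\ell<k/2$ there is a section of type
$\alpha$ for which \eqref{main} has a solution for all $\lb<4\pi\ell$ close to $4\pi\ell$. For each such $\lb$ there is
another section of type $\alpha$ for which it has none.
\end{thm}
\begin{proof}
We use Theorem 1.1 of Esposito and Figueroa \cite{EF}, whose sign condition here reduces to $k-2\ell>0$. It gives solutions
in a left neighbourhood of $4\pi\ell$ provided the function
\[
\sum_i\ln|\phi|_0^2(z_i)+\sum_{i<j}\G[z_i](z_j)
\]
of $\ell$ distinct points away from the zeros has a non-degenerate critical point. For $\phi=z^a(z-\delta)^b$ and
$z_i=\delta\zeta_i$ this function is $\Psi$, up to a constant, with $\beta=b$, $a_0=n-2\ell\geq-1$ and
$P=-(k-2\ell)\ln(1+\delta^2|\zeta|^2)$. Lemma \ref{config} gives the critical point for small $\delta$. It persists when the
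zero at $\delta$ is slightly split into zeros of orders $\alpha_2,\dots,\alpha_m$. The second assertion follows from Theorem
\ref{every}, since $0<t<a-b$ for these $\lb$.
\end{proof}

\begin{rem}
As an explicit example, the equation
\[
\Delta u+\frac{|z|^{32}|z-\delta|^4}{(1+|z|^2)^{18}}\,e^{2u}-12\pi=0
\]
has a solution for small $\delta>0$ and none for large $\delta$.

Integer values $0\leq t\leq n$ have a meaning in terms of curvature. Write $\phi=\phi_1\phi_2$ with $\phi_1$ of degree $t$.
Then $u$ solves \eqref{main} exactly when the metric $|\phi_2|_0^2e^{2u}g_0$, which has conical points at the zeros of
$\phi_2$, has curvature $|\phi_1|_0^2$. For $t=n$ the metric is smooth. In that case Theorem \ref{every} and Lemma
\ref{nonexist}(ii) say that $|\phi|_0^2$ is a curvature if and only if $m\neq1$. This is the result of \cite{Ma}, and it
contains the three families of \cite{Go}.
\end{rem}

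\begin{rem}\label{open}
We have not treated $\lb>4\pi k$, where the degree is always zero. Within our range, Theorem \ref{every} is complete. The
question whether some section of a given type is solvable remains open in two cases. The first is $p<|t|\leq\min\{13,a-b\}$
for types with $b\geq2$ that do not satisfy (a), where we only have Theorem \ref{near}. The second is $b=1$ with $r\geq2$ and
$r(r-1)<n$. There we expect that no solution exists, but we have no proof.
\end{rem}

\end{document}
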